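\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{On the Power and Limits of $k$-Bit Statistics for Trace Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In trace reconstruction, an unknown string $\bx\in\{0,1\}^n$ must be recovered from independent outputs of a channel that deletes each bit with probability $p$. An algorithm is based on \emph{$k$-bit statistics} if it uses the outputs only to estimate the joint law of $k$ positions at a time. Strong lower bounds for such algorithms were known when the positions are consecutive. The recent quasipolynomial algorithm of Burudgunte, Valiant and Wang escapes these bounds by reading polylogarithmically many positions that lie far apart.

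Our main result is a lower bound that holds \emph{wherever the positions lie}. For every $k\le \log n/(30\log\log n)$, there are two distinct strings whose $k$-bit statistics all agree to within $\exp(-\widetilde\Omega(n^{1/(6k-3)}))$. So no constant $k$ avoids a stretched-exponential cost, and quasipolynomial cost requires $k=\Omega(\log n/\log\log n)$. The bound extends to queries that read several long windows of the trace.

We also prove an upper bound for every $k$: accuracy $\exp(-k^{O(1)}n^{1/(k^{0.63}+1)}\log n)$ suffices. In particular, three bits already achieve the exponent $1/5$, which is the best possible for $k$-mer-based algorithms. Together, the two bounds show that for fixed $k$ the optimal cost is $\exp(n^{1/k^{\Theta(1)}})$.
\end{abstract}

\section{Introduction}

A \emph{trace} of $\bx\in\{0,1\}^n$ is the subsequence $\tilde\bx$ that remains after each bit is deleted independently with probability $p$. The trace reconstruction problem \cite{BKKM04} asks how many traces determine $\bx$ in the worst case. Throughout, $p\in(0,1)$ is fixed, $q=1-p$, $n\ge2$, and traces are padded with zeros.

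The worst-case upper bound fell from $\exp(O(n^{1/3}))$ \cite{DOS19,NP17} to $\exp(\widetilde O(n^{1/5}))$ \cite{Cha21}, and then to a quasipolynomial \cite{BVW26}. Each of these three results comes from estimating expected products of bits of a trace. They differ in how many bits are multiplied and in where those bits lie. This paper asks what can be achieved with a given number of bits.

\paragraph{Algorithms based on $k$-bit statistics}
For a set $S\subseteq\{0,\dots,n-1\}$ of positions, let $E_S(\bx)=\E\prod_{i\in S}\tilde x_i$. By inclusion--exclusion, the probability of any pattern on $k$ positions is a signed sum of at most $2^k$ of these numbers.

\begin{definition}
An algorithm based on $k$-bit statistics chooses $\eps>0$, receives an estimate of $E_S(\bx)$ with error at most $\eps$ for every $|S|\le k$, and must then output $\bx$. Its \emph{cost} is $1/\eps$, and its computation is unrestricted. We write
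\[
\Delta_k(\bx,\by)=\max_{|S|\le k}|E_S(\bx)-E_S(\by)|,\qquad
\Delta_k(n)=\min_{\bx\ne\by\in\{0,1\}^n}\Delta_k(\bx,\by).
\]
\end{definition}

Reconstruction is possible exactly when $\eps<\Delta_k(n)/2$, so the optimal cost is $\Theta(1/\Delta_k(n))$. The estimates can be obtained from $O(\eps^{-2}k\log n)$ traces. For $k=1$ this is the mean-based model, in which $\Delta_1(n)=\exp(-\Theta(n^{1/3}))$ \cite{DOS19,NP17}.

\paragraph{Consecutive and scattered positions}
Cheng, Grigorescu, Li, Sudan and Zhu \cite{CGLSZ23} studied the subclass of $k$-mer-based algorithms, which use statistics of contiguous subwords. They proved that its optimal cost is $\exp(\widetilde\Theta(n^{1/5}))$ for $k$ of order $n^{1/5}$. Chen, De, Lee and Servedio \cite{CDLS24} obtained a bound of the same form for statistical queries to one window of the trace.

Both lower bounds rest on the fact that a short window sees at most one $1$ of a sparse string. This says nothing about even two positions that are far apart. The algorithm of \cite{BVW26} shows that the restriction matters, since it reaches quasipolynomial cost with $\mathrm{polylog}(n)$ scattered positions. The earlier lower bounds leave open whether a constant number of scattered positions would do as well.

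\subsection{Our Contributions}

\paragraph{The power of a few bits}
Our first theorem gives a trade-off for every number of bits. Its proof follows the strategy of \cite{BVW26}.

\begin{theorem}\label{thm:upper}
There are an absolute constant $C$ and a constant $C_p$ such that, for every integer $J\ge0$,
\[
\Delta_{3^J}(n)\ \ge\ \exp\left(-C_p\,C^J\,n^{1/(2^{J+1}+1)}\log n\right).
\]
\end{theorem}

Thus three bits give cost $\exp(O(n^{1/5}\log n))$, and nine bits give $\exp(O(n^{1/9}\log n))$. The latter beats every $k$-mer-based algorithm.

\paragraph{A lower bound for arbitrary positions}
Our main theorem shows that a trade-off of this shape cannot be avoided.

\begin{theorem}\label{thm:main}
There is $c_p>0$ such that the following holds for all sufficiently large $n$ and all $1\le k\le\log n/(30\log\log n)$. Let $D$ be the least power of two greater than $k$. Then there are distinct $\bx,\by\in\{0,1\}^n$ with
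\[
\Delta_k(\bx,\by)\ \le\ \exp\left(-c_p\,\frac{n^{1/(3D-3)}}{\log^{2/3}n}\right).
\]
Since $D\le 2k$, the exponent of $n$ is at least $1/(6k-3)$.
\end{theorem}

Taking $J=\lfloor\log_3k\rfloor$ in Theorem~\ref{thm:upper}, we obtain the following description of the model.

\begin{corollary}
\begin{enumerate}
\item For fixed $k$, the optimal cost of an algorithm based on $k$-bit statistics is $\exp(n^{\theta})$, where
\[
\frac1{6k-3}-o(1)\ \le\ \theta\ \le\ \frac1{k^{\log_32}+1}+o(1).
\]
\item For fixed $A\ge1$, cost at most $\exp(\log^An)$ requires $k=\Omega(\log n/(A\log\log n))$.
\end{enumerate}
\end{corollary}

So the number of bits needed for quasipolynomial cost is $(\log n)^{\Theta(1)}$. The polylogarithmic order of the statistics in \cite{BVW26} is necessary.

\paragraph{Several windows}
A \emph{$(k,\ell)$-query} is a function $g$ with values in $[-1,1]$ that depends only on $k$ windows of the trace. Each window consists of $\ell$ consecutive positions and may be placed anywhere.

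\begin{theorem}\label{thm:windows}
There are $c_p>0$ and an absolute constant $C$ with the following property. Let $D$ be the least power of two greater than $k$, and let $n^{1/(4D-3)}\le\ell\le n^{1/D}$. Then there are distinct $\bx,\by\in\{0,1\}^n$ such that every $(k,\ell)$-query $g$ satisfies
\[
|\E g(\tilde\bx)-\E g(\tilde\by)|\ \le\ \exp\left(-c_p\,\frac{(n/\ell^D)^{1/(3D-3)}}{\log^{2/3}n}+CD^2\log n\right).
\]
\end{theorem}

For $k=1$ and $\ell=n^{1/5}$, this recovers the bound $\exp(-\widetilde\Omega(n^{1/5}))$ of \cite{CGLSZ23,CDLS24} up to logarithmic factors in the exponent. For any fixed $k$ it gives a stretched-exponential bound against $k$ windows of polynomial length. A single pair of strings defeats all queries, so choosing the queries adaptively does not help.

\paragraph{What is not proved}
Like the results of \cite{CGLSZ23,CDLS24}, our lower bounds concern the accuracy that a class of algorithms needs. They do not improve the lower bound for unrestricted algorithms. Our two exponents, of order $1/k$ and $1/k^{0.63}$, also do not match.

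\subsection{Overview of the techniques}

\paragraph{The lower bound}
Up to normalization, the generating function of the $k$-bit statistics is an entry of a product of triangular matrices, with one matrix for each bit of the string. The entries $h$ places above the diagonal carry the statistics of order $h$.

Suppose that two blocks $A$ and $B$ have almost the same statistics of order less than $h$. Then the difference $Z$ of their matrices is negligible on the first $h$ diagonals. We form two strings out of copies of $A$ and $B$ and expand their matrices in powers of $Z$. Any term containing $Z$ twice is negligible on the first $2h$ diagonals. So the order doubles if we can make the term linear in $Z$ small.

To do this we arrange the copies of $A$ according to two templates with many equal moments. We then pad both sides with a long power of \emph{the block $B$ itself}. Zeros would not serve, because a statistic could use one of its bits to locate the end of the padding. A power of $B$ suppresses every eigenvalue of the matrix of $B$ except those very near $1$, and near $1$ the equal moments force cancellation. Each such step doubles the order and roughly squares the length, which gives the exponent $\Theta(1/k)$.

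\paragraph{The upper bound}
We start from a one-bit statistic that detects the first difference between the two strings. We then repeatedly replace the statistic by one that tolerates quadratically more uncertainty about the location of that difference. Jensen's inequality shows that the two Fourier transforms of the current statistic differ at most low frequencies. A linearity test turns this into a difference in a product of at most three copies of the statistic. Each step therefore triples the order.

\subsection{Related work}

Mean-based algorithms go back to \cite{HMPW08}. Their tight analysis \cite{DOS19,NP17} uses estimates of Borwein and Erd\'elyi \cite{BE97}. The first level of our construction, a polynomial with a high-order zero at $1$ padded by zeros, is a version of that lower bound. The multivariate generating function we use appears in \cite{Cha21}.

Substituting equivalent blocks into equivalent templates is an idea from the study of $k$-decks \cite{MMSSS91,DS03}, recently generalized in \cite{AAH26}. The observation that cancelling the linear term multiplies the order is the mechanism of Dud\'ik and Schulman \cite{DS03}. Decks weight the gaps between positions by polynomials of low degree, whereas trace statistics resolve short gaps exactly. So equal decks do not by themselves give close statistics. What we add is the padding at every level and its spectral analysis.

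The induction that squares the scale, and the use of Jensen's inequality with a three-point test in the style of \cite{BLR93}, are due to Burudgunte, Valiant and Wang \cite{BVW26}. Theorem~\ref{thm:upper} should be read as a quantitative form of their method, for which we give a short self-contained proof.

For unrestricted algorithms, recent preprints give an upper bound of $\exp(O(\log^3n\,(\log\log n)^6))$ traces \cite{OAI26a} and a lower bound of $n^{\Omega(\log\log n)}$ traces \cite{OAI26b}. For constant $k$, the bound of Theorem~\ref{thm:main} is far larger than both.

\subsection{Organization}
Section~\ref{sec:upper} introduces the generating function and proves Theorem~\ref{thm:upper}. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}, and from Section~\ref{sec:upper} it uses only Lemma~\ref{lem:gen} and identity~\eqref{eq:disc}. Section~\ref{sec:windows} proves Theorem~\ref{thm:windows}.

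\section{$k$-bit statistics: the upper bound}\label{sec:upper}

\begin{definition}[Generating polynomial]
For $r\ge1$, let
\[
\Phi_{\bx}(w_1,\dots,w_r)=\sum_{0\le i_1<\dots<i_r<n}x_{i_1}\cdots x_{i_r}\,
w_1^{i_1}w_2^{i_2-i_1-1}\cdots w_r^{i_r-i_{r-1}-1}.
\]
With $\DD=\{p+qz:|z|\le1\}$, put
$N_k(\bx,\by)=\max_{1\le r\le k}\ \sup_{w\in\DD^r}|\Phi_{\bx}(w)-\Phi_{\by}(w)|$.
\end{definition}

\begin{lemma}\label{lem:gen}
$\Delta_k(\bx,\by)\le N_k(\bx,\by)\le(n/q)^k\Delta_k(\bx,\by)$.
\end{lemma}

\begin{proof}
A given set of $r$ bits survives with probability $q^r$. The numbers of survivors in the gaps between these bits are independent, and a gap of length $g$ has generating function $(p+qz)^g$. Hence
\[
\sum_{j_1<\dots<j_r}E_{\{j_1,\dots,j_r\}}(\bx)\,z_1^{j_1}z_2^{j_2-j_1-1}\cdots z_r^{j_r-j_{r-1}-1}
=q^r\,\Phi_{\bx}(p+qz_1,\dots,p+qz_r).
\]
The left side has at most $n^r$ monomials, all distinct. Cauchy's estimate on the torus gives the first inequality, and the triangle inequality gives the second.
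\end{proof}

Expanding the condition $|w-p|^2\le q^2$ shows that
\begin{equation}\label{eq:disc}
\DD=\{w:\ p\,|1-w|^2\le q\,(1-|w|^2)\}.
\end{equation}
For $\beta\ge0$ let $\cP_\beta=\{s:|s|^2\le\beta\re s\}$, the disc with diameter $[0,\beta]$. These discs increase with $\beta$, are closed under conjugation, and satisfy $\cP_\beta+\cP_{\beta'}=\cP_{\beta+\beta'}$.

Put $\beta_*=\min\{1/2,q/p\}$. For $s\in\cP_{\beta_*}$ we have $|1-e^{-s}|^2\le|s|^2\le(q/p)\re s\le(q/p)(1-e^{-2\re s})$. Therefore
\begin{equation}\label{eq:exp}
s\in\cP_{\beta_*}\ \Longrightarrow\ e^{-s}\in\DD.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:upper}}

Fix $\bx\ne\by$ whose first difference is at position $n_0$. For the rest of this section, shift the indices so that this position is $0$, and extend both strings by zeros. A \emph{monomial} $F$ of order $r$ is given by exponents $s_1,\dots,s_{r-1}$ with nonnegative real parts. It assigns to $\bx$ the sequence
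\[
F_{\bx}(t)=\sum_{i_1<\dots<i_r=t}x_{i_1}\cdots x_{i_r}\prod_{j<r}e^{-s_j(i_{j+1}-i_j)}.
\]
The difference $H=F_{\bx}-F_{\by}$ vanishes for $t<0$. Each of $F_{\bx}$, $F_{\by}$ and $H$ has $\ell_1$-norm at most $n^r$. Put
\[
\mathcal L_F(s)=\sum_{t\ge0}H(t)e^{-st}.
\]
We say that $F$ has \emph{type $(r,\beta)$} if its order is at most $r$ and all its exponents lie in $\cP_\beta$. It \emph{distinguishes at scale $a$ with loss $K$} if $|\mathcal L_F(s)|\ge e^{-K}$ for some $s$ with $\re s=a$ and $|\im s|\le13a$. Let $C_0=60000$.

\begin{lemma}\label{lem:jensen}
Let $h(s)=\sum_{t\ge0}c_te^{-st}$ be a finite sum with $\sum|c_t|\le e^K$, where $K>0$. Suppose that $|h(s_0)|\ge e^{-2K}$, where $a/2\le\re s_0\le3a/2$ and $|\im s_0|\le13a$. Then $|h(i\omega)|\ge e^{-C_0K}$ for all $\omega\in[-3a,3a]$ outside a set of measure at most $a/10$.
\end{lemma}

\begin{proof}
The function $\log|h|-K$ is subharmonic and nonpositive on the right half-plane. Its value at $s_0$ is at least $-3K$, and is at most its Poisson integral over the imaginary axis. The Poisson kernel at $s_0$ is at least $1/(2000a)$ on $[-3a,3a]$. So the exceptional set has measure at most $6000a/C_0$.
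\end{proof}

The theorem rests on the next lemma, which is proved in Section~\ref{sec:step}.

\begin{lemma}\label{lem:step}
Let $0<a\le\beta/200$ and $b=200a^2/\beta$, so that $b\le a$. Suppose that a monomial of type $(r,\beta')$ distinguishes at scale $a$ with loss $K$, where $K\ge r\log n+\log(a/b)+1$. Then some monomial of type $(3r,\,3\beta'+\beta)$ distinguishes at scale $b$ with loss $20C_0K$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper} using Lemma~\ref{lem:step}]
Set
\[
\beta=\beta_*3^{-J-1},\qquad Q=2n^{1/(2^{J+1}+1)},\qquad a_j=\frac{\beta}{200}\,Q^{-2^j}.
\]
Then $a_{j+1}=200a_j^2/\beta\le a_j/2$.

The polynomial $h(z)=\sum_{t\ge0}(x_t-y_t)z^t$ has $|h(0)|=1$ and is bounded by $n$ on the unit disc. The mean of $\log|h|$ over the circle $|z|=e^{-a_0}$ is nonnegative. Hence $|h|\ge n^{-\pi/a_0}$ somewhere on the arc $|\arg z|\le a_0$ of that circle. In other words, the monomial of order one distinguishes at scale $a_0$ with loss $K_0=(\pi/a_0)\log n$.

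Let $K_j=(20C_0)^jK_0$. Since $K_j\ge3^j\log n+2^j\log Q+1$, we may apply Lemma~\ref{lem:step} for $j=0,\dots,J-1$. This gives a monomial $F$ of type $(3^J,(3^J-1)\beta/2)$ that distinguishes at scale $a_J$ with loss $K_J$.

Now apply Lemma~\ref{lem:jensen} to $s\mapsto\mathcal L_F(s+a_{J+1})$. We obtain $s=a_{J+1}+i\omega$ with $|\omega|\le3a_J$ and $|\mathcal L_F(s)|\ge e^{-C_0K_J}$. Since $|s|^2\le10a_J^2\le\beta a_{J+1}$, we have $s\in\cP_\beta$.

Let $s_1,\dots,s_{r-1}$ be the exponents of $F$. By \eqref{eq:exp}, the points $w_1=e^{-s}$ and $w_{j+1}=e^{-s-s_j}$ lie in $\DD$. Undoing the shift of indices gives
\[
\mathcal L_F(s)=e^{sn_0}\,w_2\cdots w_r\,\bigl(\Phi_{\bx}(w)-\Phi_{\by}(w)\bigr).
\]
Hence $N_{3^J}(\bx,\by)\ge\exp(-C_0K_J-na_{J+1})$. Finally, $na_{J+1}\le Q$ and $K_0=O_p(3^JQ\log n)$, so the theorem follows from Lemma~\ref{lem:gen}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}: a linearity test}\label{sec:step}

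Let $F$ be the given monomial, and let $s_0$ be a point at which it distinguishes. Set
\[
\kappa=e^{-C_0K},\qquad\delta=e^{-5C_0K},\qquad T=10C_0K,\qquad W=\sqrt T/b,\qquad\gamma(t)=e^{-t^2/W^2}.
\]
Let $\nu$ denote a centered Gaussian of variance $2/W^2$, so that $\Pr[|\nu|>v]\le2e^{-v^2W^2/4}$. Define
\[
f(\omega)=\sum_tF_{\bx}(t)\gamma(t)e^{-i\omega t},\qquad
g(\omega)=\sum_tF_{\by}(t)\gamma(t)e^{-i\omega t},\qquad
h(s)=\sum_{t\ge0}H(t)\gamma(t)e^{-st}.
\]
Thus $|f|,|g|\le e^K$ and $h(i\omega)=f(\omega)-g(\omega)$.

\medskip\noindent\textbf{Step 1: $f$ and $g$ differ at most frequencies.}
Since $\E e^{\nu t}=1/\gamma(t)$, we have $\mathcal L_F(s_0)=\E\,h(s_0-\nu)$. The integrand has modulus at most $e^K$ when $\nu\le a$, and at most $e^{K+(\nu-a)^2W^2/4}$ when $\nu>a$. Integrating these bounds, and using $aW\ge\sqrt T$, we see that the event $|\nu|>a/2$ contributes at most
\[
2e^{K-a^2W^2/16}+e^{K-a^2W^2/4}\ \le\ 3e^{K-T/16}\ \le\ e^{-K}/2.
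\]
So $|h(s_0-\nu)|\ge e^{-2K}$ for some $|\nu|\le a/2$. By Lemma~\ref{lem:jensen}, the set
\[
\Omega=\{\omega\in[-3a,3a]:|f(\omega)-g(\omega)|\ge\kappa\}
\]
omits at most $a/10$ of the measure of $[-3a,3a]$.

\medskip\noindent\textbf{Step 2: a product of two or three values differs.}
We claim that the inequalities
\begin{align}
\bigl||f(\omega)|^2-|g(\omega)|^2\bigr|&\le\delta&&(\omega\in\Omega),\label{eq:two}\\
\bigl|f(\omega_1)f(\omega_2)\overline{f(\omega_3)}-g(\omega_1)g(\omega_2)\overline{g(\omega_3)}\bigr|&\le\delta&&(\omega_i\in\Omega,\ |\omega_1+\omega_2-\omega_3|\le b)\label{eq:three}
\end{align}
cannot all hold. Suppose that they do.

By \eqref{eq:two}, both $|f|$ and $|g|$ are at least $\kappa/3$ on $\Omega$, and $u=g/f$ satisfies $||u|-1|\le9\delta/\kappa^2$ there. Let $\theta=\arg u\in\mathbb R/2\pi\mathbb Z$, and write $\|\cdot\|$ for the distance to $0$ in this group. By \eqref{eq:three},
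\begin{equation}\label{eq:add}
\|\theta(\omega_1)+\theta(\omega_2)-\theta(\omega_3)\|\le\eta:=54\delta/\kappa^3
\qquad(\omega_i\in\Omega,\ |\omega_1+\omega_2-\omega_3|\le b).
\end{equation}

Let $\Omega'=\Omega\cap[-a,a]$. By the measure bound, every point of $[-a,a]$ is a sum of two points of $\Omega'$. Take $\alpha_1,\alpha_2,\alpha_1',\alpha_2'\in\Omega'$ with $|(\alpha_1+\alpha_2)-(\alpha_1'+\alpha_2')|\le b$. Again by the measure bound, there is $\zeta\in[-a,a]$ for which the four points
\[
\zeta,\qquad\alpha_1-\zeta,\qquad\alpha_1'-\zeta,\qquad\chi:=\alpha_2-\alpha_1'+\zeta
\]
lie in $\Omega$. Apply \eqref{eq:add} to the triples
\[
(\zeta,\alpha_1-\zeta,\alpha_1),\quad(\alpha_1'-\zeta,\chi,\alpha_2),\quad
(\zeta,\alpha_1'-\zeta,\alpha_1'),\quad(\alpha_1-\zeta,\chi,\alpha_2').
\]
This gives $\|\theta(\alpha_1)+\theta(\alpha_2)-\theta(\alpha_1')-\theta(\alpha_2')\|\le4\eta$.

Any two points of $[-a,a]$ are joined by at most $3a/b$ steps of length at most $b$. Using \eqref{eq:add} once at each end, we get $\|\theta(\omega)-\theta(\omega')\|\le14\eta a/b$ for all $\omega,\omega'\in\Omega'$. Now choose $\alpha_1,\alpha_2\in\Omega'$ whose sum is also in $\Omega'$. Then \eqref{eq:add} yields $\|\theta(\alpha_1)\|\le15\eta a/b$. Since $a/b\le e^K$,
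\[
\kappa\le|f(\alpha_1)|\,|u(\alpha_1)-1|\le e^K\cdot820\,e^K\delta/\kappa^3<\kappa.
\]
This contradiction proves the claim.

\medskip\noindent\textbf{Step 3: extracting a monomial.}
By Step 2 there are $m\in\{2,3\}$, monomials $F^{(1)},\dots,F^{(m)}$ each equal to $F$ or its conjugate, and $\omega_j\in[-3a,3a]$ with $|\sum_j\omega_j|\le b$, such that
\[
\sum_{t_1,\dots,t_m}\ \prod_{j=1}^mF^{(j)}_{\bx}(t_j)\,\gamma(t_j)\,e^{-i\omega_jt_j}
\]
changes by more than $\delta$ when $\bx$ is replaced by $\by$.

Expand this expression as a sum over $m$ increasing tuples of positions. Group the terms by their \emph{pattern}: list the distinct positions in increasing order, and record which tuples contain each one. There are at most $8^{3r}\le e^{9K}$ patterns, so one of them contributes at least $\delta e^{-9K}$ to the change. Fix that pattern, and renumber the tuples so that $t_1\le\dots\le t_m$.

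For every real $v$,
\[
\gamma(t)=e^{v^2W^2/4}\ \E\bigl[e^{i\nu vW^2/2}\,e^{-(v+i\nu)t}\bigr].
\]
Apply this to each $\gamma(t_j)$ with independent copies $\nu_j$. Use $v_1=-b$ and $v_m=2b$, and $v_2=0$ if $m=3$. Put
\[
\sigma_j=v_j+i(\nu_j+\omega_j),\qquad s=\sigma_1+\dots+\sigma_m,\qquad\tau_j=-(\sigma_1+\dots+\sigma_j)\quad(j<m).
\]
Then $\re s=\re\tau_j=b$, and
\[
\prod_je^{-\sigma_jt_j}=e^{-st_m}\prod_{j<m}e^{-\tau_j(t_{j+1}-t_j)}.
\]

Repeated bits merge, because $x_i^2=x_i$. So for fixed $\nu_1,\dots,\nu_m$, the change in the sum over our pattern is $\mathcal L_{F'}(s)$ for a monomial $F'$ of order at most $3r$. Each exponent of $F'$ is a sum of at most three exponents of $F$ or its conjugate and at most one $\tau_j$. We conclude that
\[
\delta e^{-9K}\ \le\ e^{5T/4}\ \E\,|\mathcal L_{F'}(s)|.
\]

We always have $|\mathcal L_{F'}(s)|\le n^{3r}\le e^{3K}$. The event $\max_j|\nu_j|>4b$ has probability at most $6e^{-4T}$, so its contribution to the right side is less than $\delta e^{-9K}/2$. Hence for some outcome with $\max_j|\nu_j|\le4b$,
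\[
|\mathcal L_{F'}(s)|\ \ge\ \tfrac12\,\delta\,e^{-9K-5T/4}\ \ge\ e^{-20C_0K}.
\]
For this outcome, $|\im s|\le13b$ and $|\tau_j|^2\le b^2+(6a+8b)^2\le200a^2=\beta b$. Thus $\tau_j\in\cP_\beta$, and $F'$ has type $(3r,3\beta'+\beta)$. \qed

\section{A lower bound for $k$-bit statistics: Proof of Theorem~\ref{thm:main}}\label{sec:lower}

For an integer $L\ge1$, define
\[
\rho=\lceil\log_2n\rceil,\qquad C_*=\lceil2\cdot10^5/p\rceil,\qquad G=3C_*L^3\rho^2.
\]
Theorems~\ref{thm:main} and~\ref{thm:windows} both follow from one lemma.

\begin{lemma}\label{lem:construction}
Let $D\ge2$ be a power of two. Let $A_0,B_0$ be distinct binary strings of length $R_0$, where $G^{D-1}R_0^D\le n$. Then there are distinct $\bx,\by\in\{0,1\}^n$, each a concatenation of copies of $A_0$ and $B_0$ followed by zeros, such that
\[
N_{D-1}(\bx,\by)\le n^{12D^2}e^{-L}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:construction}]
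Take $A_0=1$ and $B_0=0$, and let $L$ be the largest integer with $G^{D-1}\le n$. The assumption on $k$ gives $n^{1/(3D-3)}\ge n^{1/(6k)}\ge\log^5n$. Hence
\[
L=\Theta_p\bigl(n^{1/(3D-3)}/\log^{2/3}n\bigr),
\]
and $12D^2\log n\le12\log^3n\le L/2$ for large $n$. Since $k\le D-1$, Lemma~\ref{lem:gen} gives $\Delta_k(\bx,\by)\le e^{-L/2}$.
\end{proof}

\subsection{Statistics as products of matrices}

Fix $D$ as in Lemma~\ref{lem:construction}. Its hypothesis implies $G\le n$ and $D\le n$. Given $w\in\DD^D$, let $M_0=\operatorname{diag}(w_1,\dots,w_D)$. Let $M_1$ be $M_0$ with ones added on the first superdiagonal. For a binary string $U=U_0\cdots U_{R-1}$, put
\[
M(U)=M_{U_0}\cdots M_{U_{R-1}}.
\]
This matrix is upper triangular with diagonal $(w_a^R)_a$.

Expanding the product shows that the $(1,r+1)$ entry of $M(U)$ equals $\Phi_U(w_1,\dots,w_r)$ when $w_{r+1}=1$. Note that $1\in\DD$. So a bound on $M(U)-M(V)$ that holds for all $w\in\DD^D$ is also a bound on $N_{D-1}(U,V)$.

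Let $\|\cdot\|$ be the maximum absolute row sum, which is submultiplicative. If $U$ has length at most $n$, the $(a,b)$ entry of $M(U)$ is a sum of at most $n^{b-a}$ terms of modulus at most $1$. Therefore
\begin{equation}\label{eq:norm}
\|M(U)\|\le\Lambda:=n^D.
\end{equation}

For an upper triangular matrix $X$, write $X=X'+X''$, where $X'$ keeps the entries $(a,b)$ with $b-a<h$. Define $\|X\|_h=\|X'\|$. For upper triangular $X,Y,Z$ we have
\begin{equation}\label{eq:band}
\|XZY\|_h\le\|X\|\,\|Z\|_h\,\|Y\|,\qquad
\|ZYZ\|_{2h}\le2\,\|Z\|_h\,\|Y\|\,\|Z\|.
\end{equation}
The first inequality holds because $XZ''Y$ vanishes on the first $h$ diagonals. For the second, write $ZYZ=Z'YZ+Z''YZ'+Z''YZ''$ and observe that the last term vanishes on the first $2h$ diagonals.

The main technical step is the following.

\begin{lemma}[Doubling the order]\label{lem:double}
Let $A,B$ be distinct strings of length $R$, where $GR^2\le n$. There are distinct strings $A',B'$ of a common length at most $GR^2$, each a concatenation of copies of $A$ and $B$, such that for all $h\ge1$ and all $w\in\DD^D$,
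\[
\|M(A')-M(B')\|_{2h}\ \le\ \Lambda^6\,\|M(A)-M(B)\|_h+\Lambda^{6D}e^{-L}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:construction} using Lemma~\ref{lem:double}]
Let $D=2^J$. Apply Lemma~\ref{lem:double} repeatedly to get pairs $(A_j,B_j)$ for $j=0,\dots,J$. The $j$th pair has length at most $G^{2^j-1}R_0^{2^j}\le n$, so each application is permitted. Let
\[
\eps_j=\sup_{w\in\DD^D}\|M(A_j)-M(B_j)\|_{2^j}.
\]
Strings of equal length have equal diagonals, so $\eps_0=0$. The recursion $\eps_{j+1}\le\Lambda^6\eps_j+\Lambda^{6D}e^{-L}$ now gives
\[
\eps_J\le J\Lambda^{6J+6D}e^{-L}\le\Lambda^{12D}e^{-L}.
\]
On upper triangular $D\times D$ matrices, $\|\cdot\|_D$ is the full norm. Finally, append zeros to $A_J$ and $B_J$ until they have length $n$. This does not change their generating polynomials.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:double}: cancelling the linear term}

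Set $m=4L^2\rho$ and $N=C_*L^3\rho^2R$. Then $m\le N$ and $R(2N+m)\le GR^2\le n$. We first choose the templates, by the usual counting argument.

\begin{lemma}\label{lem:template}
There are distinct $u,v\in\{0,1\}^m$ such that $\xi(z)=\sum_{i<m}(u_i-v_i)z^i$ satisfies $|\xi(z)|\le me^{-L}$ whenever $|z-1|\le e^{-2}L/m$.
\end{lemma}

\begin{proof}
Associate with $u$ the integer vector $\bigl(\sum_iu_i\binom ij\bigr)_{0\le j<L}$. Its $j$th entry lies in $[0,m^{j+1}]$, so the number of possible vectors is at most $(2m)^{L^2}\le2^{2\rho L^2}<2^m$. Two distinct templates therefore have the same vector, which means that $\xi$ has a zero of order at least $L$ at $1$.

On the disc $|z-1|\le L/m$ we have $|\xi|\le m(1+L/m)^m\le me^L$. The Schwarz lemma then gives $|\xi(z)|\le me^L(m|z-1|/L)^L$ on that disc.
\end{proof}

The next estimate is where the deletion channel enters. Define
\[
\varphi(\lambda,\mu)=\sum_{i<m}(u_i-v_i)\,\lambda^{N+i}\mu^{N+m-1-i}.
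\]

\begin{lemma}\label{lem:scalar}
If $\lambda$ and $\mu$ are both within distance $1/n$ of the set $\{w^R:w\in\DD\}$, then $|\varphi(\lambda,\mu)|\le me^{1-L}$.
\end{lemma}

\begin{proof}
We have $|\lambda|,|\mu|\le1+1/n$, so any product of at most $n$ factors $\lambda$ and $\mu$ has modulus at most $e$. Put $\tau=L/N$, and note that $1/n\le\tau\le1/4$.

\textbf{Case 1: $|\lambda|\le1-\tau$ or $|\mu|\le1-\tau$.} Every term of $\varphi$ contains an $N$th power of modulus at most $(1-\tau)^N\le e^{-L}$, and the bound follows.

\textbf{Case 2: $|\lambda|,|\mu|>1-\tau$.} Choose $w\in\DD$ with $|\lambda-w^R|\le1/n$. Then $|w|^R\ge1-2\tau$, so
\[
1-|w|^2\le-2\log|w|\le8\tau/R.
\]
By \eqref{eq:disc}, $|1-w|\le\sqrt{8\tau/(pR)}$. Hence
\[
|1-\lambda|\le R\,|1-w|+\tau\le4\sqrt{\tau R/p}.
\]
The same holds for $\mu$. Since $|\mu|\ge3/4$,
\[
|\lambda/\mu-1|\le11\sqrt{\tau R/p}=\frac{44}{\sqrt{C_*p}}\cdot\frac Lm\le e^{-2}\,\frac Lm.
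\]
Now $\varphi(\lambda,\mu)=\lambda^N\mu^{N+m-1}\xi(\lambda/\mu)$, and Lemma~\ref{lem:template} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:double}]
Write $u(A,B)$ for the string obtained from $u$ by replacing each $1$ with $A$ and each $0$ with $B$. Define
\[
A'=B^N\,u(A,B)\,B^N,\qquad B'=B^N\,v(A,B)\,B^N.
\]
These strings have length $R(2N+m)$. They are distinct, because $u\ne v$ and the blocks $A\ne B$ have equal length.

Fix $w\in\DD^D$, and put $X=M(B)$ and $Z=M(A)-X$. By \eqref{eq:norm}, $\|Z\|\le2\Lambda$. We have
\[
M(A')=X^N\,(X+u_0Z)\cdots(X+u_{m-1}Z)\,X^N.
\]
Expand this product, grouping the terms with at least two factors $Z$ by the places of the last two. We get
\[
M(A')=X^{2N+m}+\sum_iu_i\,X^{N+i}ZX^{N+m-1-i}
+\sum_{i<j}u_iu_j\,P_i\,Z\,X^{j-i-1}\,Z\,X^{N+m-1-j},
\]
where $P_i$ is the matrix of the first $N+i$ blocks of $A'$. The same expansion holds for $B'$ with $v$ in place of $u$. The first terms cancel in the difference, and we bound the other two kinds separately.

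\emph{Terms with two factors $Z$.} Every factor other than $Z$ is the matrix of a string of length at most $n$. By \eqref{eq:norm} and \eqref{eq:band}, each such term has $\|\cdot\|_{2h}$ at most $4\Lambda^4\|Z\|_h$. There are at most $m^2$ of them in the two expansions together, and $4m^2\le\Lambda^2$. So they contribute at most $\Lambda^6\|Z\|_h$.

\emph{Terms with one factor $Z$.} Their difference is
\[
Y=\sum_{i<m}(u_i-v_i)\,X^{N+i}ZX^{N+m-1-i}.
\]
Let $\Gamma$ be the oriented boundary of the union of the discs of radius $1/n$ around the eigenvalues $w_1^R,\dots,w_D^R$ of $X$. Its length is at most $2\pi D/n\le2\pi$. Applying Cauchy's formula to the powers of $X$ on each side of $Z$ gives
\[
Y=\frac1{(2\pi i)^2}\oint_\Gamma\oint_\Gamma\varphi(\lambda,\mu)\,(\lambda-X)^{-1}Z\,(\mu-X)^{-1}\,d\lambda\,d\mu.
\]

It remains to bound the resolvents. Write $X=X_0+X_1$ with $X_0$ diagonal and $X_1$ strictly upper triangular. For $\lambda\in\Gamma$, the matrix $V=(\lambda-X_0)^{-1}$ has norm at most $n$, and $VX_1$ is nilpotent. Hence
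\[
\|(\lambda-X)^{-1}\|=\Bigl\|\sum_{j<D}(VX_1)^jV\Bigr\|\le D(n\Lambda)^D\le\Lambda^{2D}.
\]
Lemma~\ref{lem:scalar} applies at every point of $\Gamma\times\Gamma$. Therefore
\[
\|Y\|\le me^{1-L}\cdot\Lambda^{4D}\cdot2\Lambda\le\Lambda^{6D}e^{-L}.
\]
Adding the two contributions proves the lemma.
\end{proof}

\section{Queries that read several windows}\label{sec:windows}

As in \cite{CGLSZ23}, we spread out the ones so that a window contains at most one of them. A query on $k$ windows is then essentially a polynomial of degree $k$.

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
Let $s=\lceil8\ell/q\rceil$, and take $A_0=0^s1$ and $B_0=0^{s+1}$. Their length $R_0$ is at most $10\ell/q$. Let $L\ge0$ be the largest integer with
\[
3C_*L^3\rho^2\le(q/10)^2\,(n/\ell^D)^{1/(D-1)}.
\]
If $L=0$, the claimed bound is trivial for $c_p$ small enough. Otherwise $G^{D-1}R_0^D\le n$ and
\[
L=\Theta_p\bigl((n/\ell^D)^{1/(3D-3)}/\log^{2/3}n\bigr).
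\]
Also $L\le\ell$, because $n\le\ell^{4D-3}$. Let $\bx,\by$ be the strings given by Lemma~\ref{lem:construction}.

In each of these strings, consecutive ones are separated by at least $s$ zeros. By the Chernoff bound, fewer than $\ell$ of these zeros survive with probability at most $e^{-qs/8}\le e^{-\ell}$. So, except with probability $ne^{-\ell}$, every window of length $\ell$ in the trace contains at most one $1$.

Let $g$ be a query with windows $I_1,\dots,I_k$. If the window $I_j$ contains at most one $1$, it has $\ell+1$ possible contents. Their indicators are the linear functions $\tilde x_i$ for $i\in I_j$, and $1-\sum_{i\in I_j}\tilde x_i$.

For each choice of one content per window, multiply the $k$ indicators by the corresponding value of $g$, taken to be $0$ if overlapping windows disagree. The sum of these products is a polynomial $P$ of degree at most $k$. It agrees with $g$ outside the exceptional event, and the absolute values of its coefficients sum to at most $(2\ell+1)^k$. Consequently, by Lemmas~\ref{lem:gen} and~\ref{lem:construction},
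\[
|\E g(\tilde\bx)-\E g(\tilde\by)|
\le(2\ell+1)^k\bigl(\Delta_k(\bx,\by)+4ne^{-\ell}\bigr)
\le n^{O(D^2)}e^{-L}.\qedhere
\]
\end{proof}

\end{document}
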